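# Uncoupled Learning Dynamics for Sequentially Rational Extensive-Form Correlated Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uncoupled no-regret dynamics are known to reach extensive-form correlated equilibria (EFCEs) in polynomial time. An EFCE, however, may rest on threats that no player would carry out. We show that sequential rationality can also be learned in polynomial time. For every $n$-player general-sum game with perfect recall, we give uncoupled dynamics that stop after a number of rounds polynomial in the size of the tree and in $1/\epsilon$. Their weighted history of play defines a mediator, which receives no input and does not observe play. Following this mediator, with small trembles, is an $\epsilon$-sequential equilibrium in the sense of Kreps and Wilson. Thus no player can gain more than $\epsilon$ conditional on any information set and any signals received, however unlikely they are. The proof combines a payoff-independent rule for weighting rounds with a mediator under which a trembling player can reach every part of the tree while learning nothing on the way.

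## 1 Introduction

Correlated equilibrium has a behavioral foundation that Nash equilibrium lacks. Players who each know only their own payoffs reach it by minimizing regret [13]. Farina, Celli, Marchesi, and Gatti [8] extended this result to games played on trees. They gave efficient uncoupled dynamics that converge to the extensive-form correlated equilibria of von Stengel and Forges [20].

Their guarantee is *ex ante*: each incentive is multiplied by the probability that it arises. It does not constrain what a player would do at an information set that the others avoid. Yet this hypothetical behavior is often the reason they avoid it. Since Selten [18] and Kreps and Wilson [14], the standard response has been to require rationality at every information set. This raises the following question: *can uncoupled dynamics reach a sequentially rational correlated equilibrium in polynomially many rounds?*

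We prove that they can (Theorem 3). The natural attempt is to add trembles to a known algorithm, and it meets two obstacles.

The first is statistical. With small trembles, an information set may be reached with probability exponentially small in the depth of the tree. An ex ante regret bound then says nothing about it for exponentially many rounds, even at rate $1/T$. We let the weight of a round depend on how much new probability it puts on rare events. A round with little weight must increase some cumulative probability by a fixed factor, and this can happen only polynomially often.

The second is informational. If the mediator falls silent after every mistake, players who have erred must continue with a Nash equilibrium, which is PPAD-hard to find. If it keeps advising them, a player who has erred $k$ times has seen $k$ recommendations. This gives exponentially many beliefs, and the advice must be good under each.

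Our mediator occasionally replaces its recommendation with the one it makes most often. This hardly changes incentives, and the replacement carries no information. A player can therefore tremble down a long path while seeing only replacements. One extra bit per recommendation keeps track of this, and polynomially many incentive constraints suffice (Theorem 1).

Both changes address real obstructions (Section 5.1). The dynamics use exact expected feedback and one public number per round. The polynomial in our bound is large, and we have not optimized it.

**Related Work.** Work following [8] improved the rate [2], allowed bandit feedback [3], and enlarged the class of deviations [10]. Recent hardness results [1, 6] limit how far the last direction can go. All of these concern ex ante incentives. Regret minimization in perturbed zero-sum games was studied in [9], also with an ex ante bound. The *observable sequential rationality* of Morrill et al. [16] discounts an information set by the probability that the other players reach it, so it permits non-credible threats.

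Sequential rationality under mediation goes back to Myerson [17]; see also Sugaya and Wolitzky [19], who use messages that affect how players tremble. Their mediators receive reports from the players. Dhillon and Mertens [7] showed that plain action recommendations lose generality for perfect equilibrium. The closest earlier work is by Marchesi and Gatti [15], who define a trembling-hand refinement of EFCE and give a centralized ellipsoid algorithm for it. To our knowledge, no dynamics with a polynomial bound were known for any such refinement in general-sum games.

We borrow several techniques. Our local update is regret matching [13] with time-selection functions [4], arranged on the tree as in [16] and then rescaled. The telescoping in Theorem 1 is that of counterfactual regret minimization [22]. Adaptive round weights were used for a different purpose in [21]. Our rule is closer to the nonuniform steps of Garg and Könemann [12].

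## 2 Preliminaries

### 2.1 Extensive-Form Games

We fix a game with perfect recall and payoffs $u_i(z)\in[0,1]$. The tree has $N$ nodes. The players make at most $D\ge1$ moves on any path. Each information set $j$ has an action set $\mathcal A(j)$, and the largest has size $A\ge2$. Let $p(h)>0$ be the product of the chance probabilities on the path to node $h$, and let $p(j)=\sum_{h\in j}p(h)$.

The information sets of one player form a forest under the precedence order $\prec$. We call $j'$ a *child of $(j,b)$* if playing $b$ at $j$ is that player's last move before $j'$.

A *plan* $\pi$ assigns an action $\pi(j)$ to every information set of every player. A *behavior profile* $y$ assigns a distribution $y(\cdot\mid j)$ to each. We regard plans as special behavior profiles, and write $\pi\sim y$ when the actions are drawn independently.

### 2.2 EFCE and Sequential EFCE

Suppose a plan $\pi$ is drawn from a distribution $\mu$. A *trigger agent* follows $\pi$ until she reaches a given $j$ with $\pi(j)$ equal to a given action, and then switches to a fixed continuation strategy. The distribution is an *$\epsilon$-EFCE* if no trigger agent gains more than $\epsilon$ in expectation when the others follow $\pi$ [8].

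**Definition 1.** A *device* is a finitely supported distribution over lists of signals, with one signal for each information set. In the *extended game*, chance draws a list from the support before play. A player sees the signal of $j$ upon reaching $j$, and remembers it. An information set of the extended game is called a *view*. It consists of some $j$ and the signals at the player's information sets $j'\preceq j$.

These are autonomous devices in the sense of [11, 20]: they receive no information about play.

**Definition 2.** An *$\epsilon$-sequential EFCE* is a device together with an $\epsilon$-sequential equilibrium of the extended game. That is, it specifies a behavior profile and beliefs such that:

- the beliefs are limits of the Bayesian beliefs of completely mixed profiles converging to the given profile;
- at every view, the acting player gains at most $\epsilon$ under her belief by changing her strategy from that view on.

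**Example 1.** An entrant can stay out, giving payoffs $(\frac12,1)$, or enter. After entry, an incumbent fights, giving $(0,0)$, or yields, giving $(1,\frac12)$. The plan (out, fight) is an EFCE, and repeating it produces no trigger regret. In any $\epsilon$-sequential EFCE, the incumbent fights with probability at most $2\epsilon$ after each signal. Hence entry occurs with probability $1-O(\epsilon)$.

## 3 Conditional Regret and Relationship with Sequential EFCE

This section reduces sequential rationality to polynomially many linear inequalities on a distribution over plans. Fix $\delta\in(0,\frac14]$ and put
$$s=\delta/A,\qquad \kappa=s\delta,\qquad \nu=(\kappa/A)^D .$$

### 3.1 Trembling Execution

**Definition 3.** In the *trembling execution* of $y$, each player starts *fresh*. At an information set $j$, a fresh player does one of the following:

- with probability $1-\delta$, she acts according to $y(\cdot\mid j)$ and becomes *settled*;
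- with probability $\delta-\kappa$, she acts uniformly at random and becomes settled;
- with probability $\kappa$, she acts uniformly at random and stays fresh.

A settled player always acts according to $y$.

Let player $i$'s moves on the path to $h$ be $(j_1,b_1),\dots,(j_k,b_k)$, and let $A_l=|\mathcal A(j_l)|$. The probability that she makes all these moves is
$$x_i^y(h)=\prod_{l\le k}\frac{\kappa}{A_l}+\sum_{l=1}^k\Big(\prod_{l'<l}\frac{\kappa}{A_{l'}}\Big)\Big((1-\delta)\,y(b_l\mid j_l)+\frac{\delta-\kappa}{A_l}\Big)\prod_{l'>l}y(b_{l'}\mid j_{l'}).\tag{1}$$

For an information set $j$ of player $i$, define
$$w_y(j)=\sum_{h\in j}p(h)\prod_{i'\ne i}x^y_{i'}(h),\qquad g_y(j,b)=\sum_z u_i(z)\,p(z)\prod_{i'\ne i}x^y_{i'}(z),$$
where the second sum is over the leaves at which $(j,b)$ is her last move. Her counterfactual values are
$$v_y(j,b)=g_y(j,b)+\sum_{j'\text{ child of }(j,b)}v_y(j'),\qquad v_y(j)=\sum_b y(b\mid j)\,v_y(j,b).\tag{2}$$

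Thus $w_y(j)$ is the probability of reaching $j$ if she plays toward it. The ratio $v_y(j,b)/w_y(j)$ is her conditional payoff from playing $b$ and then following $y$ exactly. The first term of (1) gives the lower bound on $w_y(j)$ in
$$0\le v_y(j,b)\le w_y(j),\qquad \nu\,p(j)\le w_y(j)\le \min\{1,p(j)\}.\tag{3}$$

### 3.2 Conditional Regret

**Definition 4.** A *trail* is a list $q=((j_1,a_1),\dots,(j_k,a_k))$ of moves of one player, with $k\ge1$, satisfying two conditions:

- each $j_{l+1}$ is a child of some action at $j_l$;
- for $1<l<k$, that action is $a_l$.

The first and last actions are unconstrained. Put $\chi_q(y)=\prod_l y(a_l\mid j_l)$. A *test* is a pair $\tau=(q,j)$ with $j\succeq j_k$. We say that this test is *at* $j$.

A trail is determined by its first and last moves. So the number $m$ of trails satisfies $A\le m\le NDA$. There are at most $D^2A^2$ tests at each information set, and fewer than $ND^2A^2$ in total.

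Let $\chi_q^{j\to a}(y)$ denote $\chi_q(y)$ after replacing $y(\cdot\mid j)$ with the point mass on $a$. For $\tau=(q,j)$ and $b\in\mathcal A(j)$, define
$$\omega_y(\tau)=\chi_q(y)\,w_y(j),\qquad r_y(\tau,b)=\sum_a y(a\mid j)\,\chi_q^{j\to a}(y)\,\big(v_y(j,b)-v_y(j,a)\big).\tag{4}$$
For a plan, the latter is simply $r_\pi(\tau,b)=\chi_q(\pi)\big(v_\pi(j,b)-v_\pi(j)\big)$.

Expand (4) using (1) and (2). No monomial uses an information set twice, because $q$ involves the player's sets $\preceq j$, while $v_y(j,\cdot)$ involves only her sets $\succ j$ and those of other players. Together with (3), this gives
$$r_y=\mathbb E_{\pi\sim y}[r_\pi],\qquad \omega_y=\mathbb E_{\pi\sim y}[\omega_\pi],\qquad |r_y(\tau,b)|\le\omega_y(\tau)\le p(j).\tag{5}$$

**Definition 5.** A distribution $\mu$ over plans has *conditional regret at most $\beta$* if
$$\mathbb E_\mu[r_\pi(\tau,b)]\le\beta\,\mathbb E_\mu[\omega_\pi(\tau)]\qquad\text{for all }\tau,b.$$
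An action $a^*(j)$ is an *anchor* for $\mu$ at $j$ if
$$\mathbb E_\mu\big[\mathbb 1\{\pi(j)=a^*(j)\}\,w_\pi(j)\big]\ge \frac{\mathbb E_\mu[w_\pi(j)]}{2A}.$$

### 3.3 The Mediator

Fix $\mu$ and an anchor at every information set. For $b,c\in\mathcal A(j)$, put
$$P_j(b\mid c)=\frac{\delta}{|\mathcal A(j)|}+(1-\delta)\,\frac{\mathbb 1\{b=c\}-s\,\mathbb 1\{b=a^*(j)\}}{1-s},\qquad \theta(j,b)=\frac{\delta/|\mathcal A(j)|}{P_j(b\mid a^*(j))}.$$
Since $(1-\delta)s/(1-s)\le s=\delta/A$, each $P_j(\cdot\mid c)$ is a probability distribution. Moreover, $P_j(c\mid c)\ge1-\delta$ and $\theta(j,b)\in(0,1]$.

**The device.** Draw $\pi\sim\mu$. Independently, mark each information set as *replaced* with probability $s$, and mark each move $(j,b)$ as *kept* with probability $\theta(j,b)$. Then assign statuses from the top down. A player's first information sets are fresh. A child $j'$ of $(j,b)$ receives its status as follows.

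- If $j$ is fresh, then $j'$ is fresh when $j$ is replaced and $(j,b)$ is kept. Otherwise $j'$ is settled.
- If $j$ is settled, then $j'$ is settled when $\pi(j)=b$. Otherwise $j'$ is *silent*.
- If $j$ is silent, so is $j'$.

The signal at a silent set is empty. Elsewhere it consists of the status and a recommended action. The recommendation is $a^*(j)$ if $j$ is both fresh and replaced, and $\pi(j)$ otherwise.

**The strategies.** At a fresh view with recommendation $c$, play according to $P_j(\cdot\mid c)$. At a settled view, obey. At silent views, play a best response, as specified in the proof below.

**Theorem 1.** *Suppose $\mu$ has conditional regret at most $\beta\ge0$. Then this device and these strategies form a $(D\beta+3\delta)$-sequential EFCE. Given $\pi$, play is distributed as the trembling execution of $\pi$. Moreover, $\mu$ is a $(D\beta+2D\delta)$-EFCE.*

*Proof.* We divide the proof into five parts. Expectations are over $\pi\sim\mu$.

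*Part 1: the distribution of play.* Condition on $\pi$, and let $j$ be fresh with $\pi(j)=a$. The player chooses $b$ with probability
$$(1-s)P_j(b\mid a)+sP_j(b\mid a^*(j))=(1-\delta)\,\mathbb 1\{b=a\}+\frac{\delta}{|\mathcal A(j)|}.$$
She chooses $b$ and stays fresh with probability
$$s\,P_j(b\mid a^*(j))\,\theta(j,b)=\frac{\kappa}{|\mathcal A(j)|}.$$
These are the probabilities in Definition 3, and the anchors have cancelled from both. A settled player follows $\pi$ and never reaches a silent set. Given $\pi$, different players use independent randomness. So play is the trembling execution of $\pi$.

*Part 2: views and beliefs.* Fix a player and a view $I$ of hers at $j$. Let $\Lambda_I(\pi)$ be the probability, given $\pi$, that the device draws the signals recorded in $I$.

Let $F(j)$ be the probability that $j$ is fresh. It is a product of factors $s\,\theta(\cdot,\cdot)$, so it does not depend on $\pi$. If $j$ is fresh, all her earlier recommendations were anchors. Hence a fresh view with recommendation $c$ has
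$$\Lambda_I(\pi)=F(j)\big[(1-s)\,\mathbb 1\{\pi(j)=c\}+s\,\mathbb 1\{c=a^*(j)\}\big].\tag{6}$$

Next consider a settled view. Let $e$ be its last fresh set, $c$ the recommendation at $e$, and $b$ the action at $e$ leading toward $j$. Let $a_{j'}$ be the recommendation at each $j'$ with $e\prec j'\preceq j$. For $j'\ne j$, this is the action leading toward $j$. Then
$$\Lambda_I(\pi)=F(e)\big[(1-s)\,\mathbb 1\{\pi(e)=c\}+s\,(1-\theta(e,b))\,\mathbb 1\{c=a^*(e)\}\big]\prod_{e\prec j'\preceq j}\mathbb 1\{\pi(j')=a_{j'}\}.$$
A silent view has the same $\Lambda_I$ as the last settled view before it.

In the second term of each bracket, insert $1=\sum_{c'}\mathbb 1\{\pi(e)=c'\}$, taking $e=j$ in (6). This shows that every $\Lambda_I$ is a nonnegative combination of functions $\chi_q$, for trails $q$ ending at or before $j$. Put $W(I)=\mathbb E[\Lambda_I\,w_\pi(j)]$. Definition 5 now gives
$$\mathbb E\big[\Lambda_I\,(v_\pi(j,b)-v_\pi(j))\big]\le\beta\,W(I)\qquad\text{for every view }I\text{ and every }b\in\mathcal A(j).\tag{7}$$

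By Part 1, $W(I)$ is the probability of reaching $I$ when the player plays toward $j$ and the others follow their strategies. It is positive by (3). Define her belief at $I$ by conditioning on this event.

By perfect recall, her own action probabilities cancel from Bayes' rule. Because $W(I)>0$, the resulting formula is continuous in the others' strategies at the given profile. These beliefs are therefore consistent.

The others never reach their silent views, whatever she does. So she can choose exact best responses at her silent views by backward induction, independently of their choices at theirs. This completes the strategies and establishes sequential rationality at silent views.

*Part 3: an upper bound on deviations.* Take any pure strategy of the player that plays toward $I$. Let $\mathcal R$ consist of $I$ and all later views compatible with this strategy. For $I'\in\mathcal R$, write $j'$ for its information set and $b'$ for the action chosen there. Her expected payoff from plays through $I$ is $\sum_{I'\in\mathcal R}\mathbb E[\Lambda_{I'}\,g_\pi(j',b')]$.

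At each child of $(j',b')$, the likelihoods of the views extending $I'$ sum to $\Lambda_{I'}$. Substituting (2), the sum therefore telescopes to
$$\mathbb E[\Lambda_I v_\pi(j)]+\sum_{I'\in\mathcal R}\mathbb E\big[\Lambda_{I'}\,(v_\pi(j',b')-v_\pi(j'))\big].$$
A play through $I$ visits at most $D$ views in $\mathcal R$, so $\sum_{I'\in\mathcal R}W(I')\le D\,W(I)$. By (7), her conditional payoff is at most
$$V(I)+D\beta,\qquad\text{where }V(I)=\mathbb E[\Lambda_Iv_\pi(j)]/W(I).$$
Here $V(I)$ is the conditional payoff she would receive by following $\pi$ from $j$ on.

*Part 4: the prescribed strategy.* At a settled view she does follow $\pi$, and so obtains $V(I)$.

At a fresh view, $j$ can have been replaced only if the recommendation is $a^*(j)$. In that case, (6) and the anchor condition bound the conditional probability of replacement by
$$\frac{s}{(1-s)/(2A)+s}\le2As=2\delta.$$
She disobeys with probability at most $\delta$. If neither event occurs, she plays $\pi(j)$, becomes settled, and follows $\pi$ thereafter. So she obtains at least $V(I)-3\delta$. With Part 3, this proves sequential rationality at all views.

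*Part 5: EFCE.* For a trigger $(j,a)$, let $q$ be the trail of the player's moves leading to $j$, followed by $(j,a)$. Apply the telescoping of Part 3 with $\chi_q$ in place of every likelihood. Against trembling opponents, the trigger agent gains at most $D\beta\,\mathbb E[\chi_q w_\pi(j)]\le D\beta$.

Removing the opponents' trembles changes a play with probability at most $D\delta$. It therefore changes each of the two compared payoffs by at most $D\delta$. ∎

## 4 Efficient No-Conditional-Regret Algorithm

By Theorem 1, it remains to solve the following problem.

**Problem 1.** Give uncoupled dynamics that produce, in polynomially many rounds, a distribution over plans with small conditional regret.

### 4.1 Overview

In round $t$, each player chooses her part of a behavior profile $y_t$, and play is its trembling execution. She observes her own vectors $g_{y_t}$ and $w_{y_t}$. The round then receives a weight $\alpha_t>0$.

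Write $r_t=r_{y_t}$ and $\omega_t=\omega_{y_t}$. For her tests $\tau=(q,j)$, she maintains
$$R_t(\tau,b)=\sum_{t'\le t}\alpha_{t'}r_{t'}(\tau,b),\qquad U_t(\tau)=p(j)+\sum_{t'\le t}\alpha_{t'}\omega_{t'}(\tau).$$
Let $Z_t=\sum_{t'\le t}\alpha_{t'}$. We will make $R_T$ small relative to $U_T$. Section 5 then removes the initial term $p(j)$.

Given $\epsilon\in(0,1]$, set $\delta=\epsilon/(6D)$ and
$$\zeta=\frac{\epsilon}{8D},\qquad \rho=\frac{\zeta\nu}{m},\qquad Z^*=\frac1{\nu\rho^m},\qquad L=\lceil\ln(4Z^*)\rceil,\qquad \eta=\frac{\zeta^2}{4D^2A^3L}.$$
Although $Z^*$ is exponentially large, $L=O(ND^2A\log(N/\epsilon))$.

### 4.2 Weighting the Rounds

Taking the minimum over the tests of all players, set
$$\alpha_t=\eta\cdot\min\Big\{1+Z_{t-1},\ \min_{\tau:\,\omega_t(\tau)>0}\frac{U_{t-1}(\tau)}{\omega_t(\tau)}\Big\}.\tag{8}$$
This rule involves no payoffs. To implement it, each player announces the minimum over her own tests. Play stops at the first $T$ with $Z_T\ge Z^*$.

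**Lemma 1.** *For any sequence of profiles, $T\le2ND^2A^2L/\eta$ and $1+Z_T\le e^L$. For every test, the relative increments $\gamma_t(\tau)=\alpha_t\omega_t(\tau)/U_{t-1}(\tau)$ satisfy $\sum_{t\le T}\gamma_t(\tau)^2\le2\eta L$.*

*Proof.* Up to and including the last round,
$$1+Z_t\le(1+\eta)(1+Z^*)\le4Z^*\le e^L.$$
By (5), $U_t(\tau)/U_0(\tau)\le1+Z_t$. So each of the quantities $1+Z_t$ and $U_t(\tau)$ grows by a total factor of at most $e^L$. There are at most $ND^2A^2$ of them.

In each round, the quantity attaining the minimum in (8) grows by the factor $1+\eta$, and none decreases. Since $\ln(1+\eta)\ge\eta/2$, the bound on $T$ follows.

Finally, $\gamma_t(\tau)\le\eta\le1$ gives
$$\sum_t\gamma_t(\tau)^2\le2\eta\sum_t\ln(1+\gamma_t(\tau))\le2\eta L.\qquad∎$$

### 4.3 Computation of the Next Strategy

A player visits her information sets from the top down. At $j$, she computes
$$\lambda(\tau,b)=\frac{R_{t-1}(\tau,b)^+}{U_{t-1}(\tau)^2},\qquad Q(a,b)=\sum_{\tau=(q,j)}\lambda(\tau,b)\,\chi_q^{j\to a}(y_t),$$
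where $x^+=\max\{x,0\}$. The rates $Q(a,b)$ depend on $y_t$ only at strict ancestors of $j$, where it is already known.

She chooses $y_t(\cdot\mid j)$ to be a stationary distribution of the continuous-time Markov chain with these rates:
$$\sum_a y_t(a\mid j)\,Q(a,b)=y_t(b\mid j)\sum_cQ(b,c)\qquad\text{for all }b.\tag{9}$$

**Lemma 2.** *Whatever the other players choose, $\sum_{\tau\text{ at }j}\sum_b\lambda(\tau,b)\,r_t(\tau,b)=0$.*

*Proof.* By (4), the sum equals
$$\sum_{a,b}y_t(a\mid j)\,Q(a,b)\,\big(v_{y_t}(j,b)-v_{y_t}(j,a)\big).$$
By (9), the coefficient of each value $v_{y_t}(j,b)$ is zero. ∎

### 4.4 The Complete Algorithm

**Algorithm 1.** Repeat the following steps until $Z_t\ge Z^*$.

1. Each player computes her part of $y_t$ by (9).
2. The players play the trembling execution of $y_t$ and observe their feedback.
3. The weight $\alpha_t$ is set by (8), and each player updates $R$ and $U$.

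Given her feedback, a player uses $O(ND^2A^3)$ arithmetic operations per round.

**Theorem 2.** *If a player follows Algorithm 1, then $R_T(\tau,b)\le\zeta\,U_T(\tau)$ for all her tests and actions. This holds however the other players choose their parts of $y_t$.*

*Proof.* Fix one of her information sets $j$, and define
$$\Psi_t=\sum_{\tau\text{ at }j}\sum_b\Big(\frac{R_t(\tau,b)^+}{U_t(\tau)}\Big)^2.$$
Use $U_t\ge U_{t-1}$, the inequality $((x+x')^+)^2\le(x^++x')^2$, and $|r_t|\le\omega_t$. They give
$$\Psi_t\le\Psi_{t-1}+2\alpha_t\sum_{\tau\text{ at }j}\sum_b\lambda(\tau,b)\,r_t(\tau,b)+A\sum_{\tau\text{ at }j}\gamma_t(\tau)^2.$$
The middle term vanishes by Lemma 2. Since $\Psi_0=0$, Lemma 1 yields
$$\Psi_T\le 2D^2A^3\eta L=\zeta^2/2.$$
Each summand of $\Psi_T$ is therefore at most $\zeta^2$. ∎

**Remark (finite precision).** For rational input, polynomially many bits suffice. Rounding $\alpha_t$ down to a power of two at most doubles the bound on $T$. Also round each stationary distribution to a dyadic one within $\ell_1$-distance $\iota=\eta Le^{-L}$, before proceeding to its descendants. Since $\lambda\le1/p(j)$, the sum in Lemma 2 is then at most $\iota D^2A^3$. This adds at most $2Z_T\,\iota D^2A^3\le\zeta^2/2$ to $\Psi_T$, so Theorem 2 still holds.

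## 5 Convergence to Sequential EFCE

The *weighted history* $\bar\mu$ draws a round $t$ with probability $\alpha_t/Z_T$, and then draws $\pi\sim y_t$.

Theorem 2 does not yet control a trail whose total weight is comparable to the initial term $p(j)$. Deleting such trails could disturb others of similar weight, so we delete below a gap.

The $m+1$ intervals $(\rho^{l+1},\rho^l]$, for $l=0,\dots,m$, are disjoint. Hence one of them contains none of the $m$ numbers $\mathbb E_{\bar\mu}[\chi_q]$. Fix such an $l$. Call $q$ *light* if $\mathbb E_{\bar\mu}[\chi_q]\le\rho^{l+1}$, and *heavy* otherwise. Every heavy trail has $\mathbb E_{\bar\mu}[\chi_q]>\rho^l$.

Let $B$ be the event that $\chi_q(\pi)=1$ for some light trail $q$. Then
$$\bar\mu(B)\le m\rho^{l+1}=\zeta\nu\rho^l\le\zeta.\tag{10}$$
Let $\mu$ be $\bar\mu$ conditioned on the complement $B^c$. At each $j$, let $a^*(j)$ maximize $\sum_t\alpha_t\,y_t(a\mid j)\,w_{y_t}(j)$ over $a$.

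**Lemma 3.** *If all players follow Algorithm 1, then $\mu$ has conditional regret at most $4\zeta$, and each $a^*(j)$ is an anchor for $\mu$.*

*Proof.* Expectations in this proof are under $\bar\mu$. Fix a test $\tau=(q,j)$ and an action $b$, and abbreviate $r=r_\pi(\tau,b)$ and $\omega=\omega_\pi(\tau)$.

If $q$ is light, both $r$ and $\omega$ vanish on $B^c$, and there is nothing to prove.

Suppose $q$ is heavy. By (3),
$$\mathbb E[\omega]\ge\nu\rho^l\,p(j).\tag{11}$$
Since $Z_T\ge1/(\nu\rho^m)$, this implies $Z_T\,\mathbb E[\omega]\ge p(j)$. By (5) and Theorem 2,
$$Z_T\,\mathbb E[r]=R_T(\tau,b)\le\zeta\big(p(j)+Z_T\,\mathbb E[\omega]\big)\le2\zeta Z_T\,\mathbb E[\omega].$$
By (10) and (11),
$$\mathbb E[\omega\,\mathbb 1_B]\le p(j)\,\bar\mu(B)\le\zeta\,\mathbb E[\omega].\tag{12}$$
Using $|r|\le\omega$ and $\zeta\le\frac14$, we conclude that
$$\mathbb E[r\,\mathbb 1_{B^c}]\le3\zeta\,\mathbb E[\omega]\le\frac{3\zeta}{1-\zeta}\,\mathbb E[\omega\,\mathbb 1_{B^c}]\le4\zeta\,\mathbb E[\omega\,\mathbb 1_{B^c}].$$
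Dividing by $\bar\mu(B^c)$ proves the first claim.

For the second, let $q$ be the one-move trail $((j,a^*(j)))$. By the choice of $a^*(j)$,
$$\mathbb E[\chi_qw_\pi(j)]\ge\mathbb E[w_\pi(j)]/A.$$
By (3), $\mathbb E[\chi_q]\ge\nu/A>\rho$, so $q$ is heavy. Then (12) gives
$$\mathbb E[\chi_qw_\pi(j)\,\mathbb 1_{B^c}]\ge\frac{1-\zeta}{A}\,\mathbb E[w_\pi(j)]\ge\frac1{2A}\,\mathbb E[w_\pi(j)\,\mathbb 1_{B^c}].\qquad∎$$

**Theorem 3.** *Consider any $n$-player game with perfect recall, and let $\epsilon\in(0,1]$. If all players follow Algorithm 1, they stop after*
$$T=O\big(N^3D^{10}A^7\,\epsilon^{-2}\log^2(N/\epsilon)\big)$$
*rounds. The device and strategies of Section 3.3, built from $\mu$ and $a^*$, have the following properties.*

1. *They form an $\epsilon$-sequential EFCE.*
2. *The underlying distribution $\mu$ is an $\epsilon$-EFCE.*
3. *Their distribution over leaves is within $\epsilon$, in total variation, of the weighted average of the distributions played in the $T$ rounds.*
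4. *The device is determined by the history of play, without reference to any payoff, and can be sampled in expected polynomial time.*

*Proof.* Lemma 1 gives $T=O(ND^6A^5L^2/\epsilon^2)$. Substituting the bound on $L$ gives the stated number of rounds.

By Lemma 3, Theorem 1 applies with $\beta=4\zeta=\epsilon/(2D)$. Both $D\beta+3\delta$ and $D\beta+2D\delta$ are at most $\epsilon$, which proves claims 1 and 2.

By (1), the weighted average of play is the trembling execution of $\pi\sim\bar\mu$. By Theorem 1, equilibrium play is the trembling execution of $\pi\sim\mu$. Claim 3 follows from (10).

The light trails and the anchors depend only on the game form and the pairs $(\alpha_t,y_t)$. To sample $\mu$, draw from $\bar\mu$ and reject on $B$. By (10), each draw is accepted with probability at least $7/8$. ∎

### 5.1 Why the Weights and the Mediator Must Change

We first show that weights fixed in advance, including uniform weights, cannot give a comparable guarantee against arbitrary opponents.

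**Proposition 1.** *Let $\delta\le\frac14$ and $d\ge1$. There is a two-player game with $2d+7$ nodes with the following property. Fix $T\le8^{d-1}$, positive weights $\alpha_1,\dots,\alpha_T$, and a deterministic learning rule for player 1. Then player 2 can play so that the weighted history satisfies $\mathbb E[r_\pi(\tau,b)]\ge\frac15\mathbb E[\omega_\pi(\tau)]$ for some test $\tau$ and action $b$ of player 1. The trail of this test has probability at least $1/(2T)$.*

*Proof.* Player 2 makes $d$ successive choices between stopping and continuing. If she always continues, she secretly picks left or right. Player 1 then guesses, and earns 1 if correct and 0 otherwise.

Let $t^*$ be a round of largest weight. In all other rounds, player 2 plans to stop everywhere. The guess is then reached with probability at most $(\delta/2)^d\le8^{-d}$.

In round $t^*$, player 1 gives some guess $c$ probability $\sigma\ge\frac12$. Player 2 plans to continue and to pick the other side $b$. In this round, the value of $b$ exceeds that of $c$ by at least $1-2\delta\ge\frac12$.

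For the one-move trail recommending $c$, the weighted regret for $b$ is at least $\alpha_{t^*}(\sigma/2-1/8)$. The total weight of the test is at most $\alpha_{t^*}(\sigma+1/8)$. Their ratio is at least $1/5$. The trail has probability at least $\sigma\alpha_{t^*}/Z_T\ge1/(2T)$. ∎

Next, call a device *unforgiving* if it sends only action recommendations and falls silent after any disobedience. This is the mediator used in [8].

**Proposition 2.** *For inverse-polynomial $\epsilon$, it is PPAD-hard to find an unforgiving device and an $\epsilon$-sequential equilibrium of its extended game in which obeying each recommendation is $\epsilon$-optimal.*

*Proof.* Two players simultaneously choose out or in. A player who chooses out gets 1, and a player who enters alone gets 0. If both enter, they play a given bimatrix game, with its $[0,1]$ payoffs halved.

For $\epsilon<\frac12$, entering can never be recommended. Each player therefore has a single view in the bimatrix stage. Their strategies there form a $2\epsilon$-Nash equilibrium of the given game. Finding one is PPAD-hard at inverse-polynomial accuracy [5]. ∎

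Two questions remain open. Proposition 1 concerns adversarial opponents, so efficient self-play with uniform weights may still be possible. We also do not know whether the dynamics can dispense with the status bit.
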